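\documentclass[11pt]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ACzero}{\mathrm{AC}^0}

\newtheorem{thm}{Theorem}
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{A Short Proof of the Homomorphism Preservation Theorem\\
on Finite Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rossman \cite{Ros16} used lower bounds in circuit complexity to show that a
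first-order sentence of quantifier-rank $k$ that is preserved under
homomorphisms on finite structures is equivalent, on finite structures, to an
existential-positive sentence of quantifier-rank $k^{O(1)}$. He later reached
the optimal bound $k$ by means of a generalized Cai--F\"urer--Immerman
construction \cite{Ros25}. We prove the optimal bound by a short induction on
$k$, assuming only the textbook facts about Ehrenfeucht--Fra\"{\i}ss\'e games.
The inductive step takes a product of pointed structures and keeps just the
tuples that meet a base point. The proof needs no cores, width parameters or
parity gadgets. It also removes the non-elementary loss of quantifier-rank from
the theorem on finite co-retracts in \cite{Ros08}.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A preservation theorem says that the first-order sentences with some closure
property are, up to equivalence, those of some syntactic form. The classical
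examples are proved by compactness, and most of them are false when only finite
structures are considered. This is the case for the theorems of
{\L}o\'s--Tarski \cite{Tait} and Lyndon \cite{AG87}. The Homomorphism
Preservation Theorem is an exception: Rossman \cite{Ros08} proved that a
sentence preserved under homomorphisms on finite structures is equivalent on
finite structures to an existential-positive sentence.

Rossman has given three proofs of this result. The first \cite{Ros08}
approximates an infinite saturated structure by finite ones, and increases
quantifier-rank by a non-elementary amount. The second \cite{Ros16} obtains a
polynomial bound from $\ACzero$ formula lower bounds and an excluded-minor
theorem for tree-depth. The third \cite{Ros25}, which is the simplest proof we
know of, applies a generalization of the Cai--F\"urer--Immerman construction
\cite{CFI} to minimal models, and shows that quantifier-rank need not increase
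at all.

In this paper we reach the last conclusion by a direct induction. Suppose that
$\B$ satisfies every existential-positive sentence of quantifier-rank $k$ that
holds in the finite structure $\A$. We construct finite structures $\X$ and
$\Y$ with
\begin{equation}\label{eq:chain}
  \A \;\to\; \X \;\equiv_k\; \Y \;\to\; \B,
\end{equation}
where arrows are homomorphisms and $\equiv_k$ is first-order equivalence up to
quantifier-rank $k$. A homomorphism-preserved sentence of quantifier-rank $k$
passes along this chain from $\A$ to $\B$, and the theorem follows.

The construction rests on one idea. Informally, call an element of a structure
\emph{good} if its first-order type of rank $k-1$ also occurs in some finite
structure that maps to $\B$. It is enough to map $\A$ into a finite structure
whose elements are all good. Induction gives less: for each $a \in A$, it gives
a homomorphism $h_a : \A \to \X_a$ for which the single element $h_a(a)$ is
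good. Now form the product of the $\X_a$, and keep only those tuples whose
$a$-th coordinate is $h_a(a)$ for at least one $a$. A diagonal argument shows
that $\A$ still maps into what remains. Moreover, every remaining tuple is
good, because one good coordinate suffices.

\paragraph{Related Work.}
The plan of moving a sentence along homomorphisms and $\equiv_k$-equivalences
comes from \cite{Ros08}, as does the use of sums over a set of shared elements
for this purpose. Abramsky and Reggio \cite{AR24} give an axiomatic treatment
of that method. Playing a game on a product one coordinate at a time is the
composition method of Feferman and Vaught \cite{FV59}. Hiding one structure
among many copies of others is also standard. It appears in Otto's proof of the
van Benthem--Rosen theorem \cite{Otto}, and in Ding's recent homomorphism
preservation theorem for the fluted fragment \cite{Ding}. The subset of the
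product described above is known in topology as the \emph{fat wedge}. To our
knowledge, its use here is new. For preservation theorems on sparse classes of
finite structures, which are a separate matter, see \cite{ADK06,DE24}.

\paragraph{Outline.}
Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:hpt} states the
main result (Theorem~\ref{thm:main}). Section~\ref{sec:operations} defines
wedges and sums and proves one lemma about each. Section~\ref{sec:proof}
carries out the induction, which completes the proof.
Section~\ref{sec:comparison} compares it with the earlier proofs and derives
the result on co-retracts.

\section{Preliminaries}\label{sec:prelims}

\subsection{Structures and Homomorphisms}

All structures are over one finite relational signature. Arities are positive
and universes are nonempty.\footnote{Neither convention is essential. Nullary
symbols cause no change in the proof for $k \ge 1$, and for $k=0$ the theorem
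then says that a monotone Boolean function has a monotone DNF. If the empty
structure $\A$ is admitted, treat it separately by using $\theta^0_\A$ in place
of $\theta^k_\A$ and taking $\X=\Y=\A$ in Theorem~\ref{thm:chain}.} The
universes of $\A,\B,\dots$ are written $A,B,\dots$.

An \emph{$\ell$-pointed structure} is a structure together with a list of
$\ell \ge 0$ elements, not necessarily distinct, called its \emph{constants}.
If $\A$ is $\ell$-pointed and $a \in A$, then $(\A,a)$ is the
$(\ell+1)$-pointed structure obtained by appending $a$ to the list. A
\emph{homomorphism} between $\ell$-pointed structures is a map that preserves
every relation and sends the $i$-th constant to the $i$-th constant for each
$i$. We write $\A \to \B$ if there is one.

In a \emph{product} $\prod_{i \in I} \X_i$ of $\ell$-pointed structures, the
constants are formed coordinatewise, and a relation holds if and only if it
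holds in every coordinate. The projections are homomorphisms.

\subsection{First-Order Logic}

The \emph{quantifier-rank} of a formula, or \emph{rank} for short, is the depth
to which its quantifiers are nested. A formula is \emph{existential-positive}
if it is built from atomic formulas (including equalities) using $\wedge$,
$\vee$ and $\exists$. As usual, the empty conjunction $\top$ and the empty
disjunction $\bot$ are allowed.

For an $\ell$-pointed structure $\A$ and a formula $\varphi(x_1,\dots,x_\ell)$,
we write $\A \models \varphi$ if $\varphi$ holds of the constants of $\A$. We
write $\A \equiv_k \B$ if $\A$ and $\B$ satisfy the same such formulas of rank
at most $k$.

The \emph{$k$-round Ehrenfeucht--Fra\"{\i}ss\'e game} on $\A$ and $\B$ is played
as follows. In each round, Spoiler picks an element of either structure, and
Duplicator answers with an element of the other. Duplicator wins if the two
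resulting lists, each consisting of the constants followed by the chosen
elements, satisfy the same atomic formulas. The only results we assume are the
following two (see \cite[Ch.~3]{Lib}).
\begin{itemize}
\item[(F1)] For fixed $k$ and $\ell$, there are finitely many formulas
  $\varphi(x_1,\dots,x_\ell)$ of rank at most $k$, up to logical equivalence.
\item[(F2)] $\A \equiv_k \B$ if and only if Duplicator has a winning strategy
  in the $k$-round game on $\A$ and $\B$.
\end{itemize}

\section{The Homomorphism Preservation Theorem}\label{sec:hpt}

\begin{df}
A sentence $\Phi$ is \emph{preserved under homomorphisms on finite structures}
if every finite structure that receives a homomorphism from a finite model of
$\Phi$ is itself a model of $\Phi$.
\end{df}

The main theorem of \cite{Ros16} is the following statement with $k^{O(1)}$ in
place of the second $k$. The sharp form was first given in \cite{Ros25}.

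\begin{thm}[Equi-rank Homomorphism Preservation on Finite Structures]
\label{thm:main}
Let $\Phi$ be a first-order sentence of quantifier-rank $k$ that is preserved
under homomorphisms on finite structures. Then some existential-positive
sentence of quantifier-rank at most $k$ has the same finite models as $\Phi$.
\end{thm}

The existential-positive sentence will be a disjunction of the usual positive
characteristic formulas.

\begin{df}
For a finite $\ell$-pointed structure $\A$, let $\theta^0_\A(x_1,\dots,x_\ell)$
be the conjunction of all atomic formulas in $x_1,\dots,x_\ell$ that $\A$
satisfies, and let
\[
  \theta^{k+1}_\A(x_1,\dots,x_\ell) \;=\;
  \bigwedge_{a \in A} \exists x_{\ell+1}\
  \theta^k_{(\A,a)}(x_1,\dots,x_{\ell+1}).
\]
\end{df}

By induction, $\theta^k_\A$ is existential-positive, has rank $k$, and is
satisfied by $\A$. The next theorem is the precise form of (\ref{eq:chain}). It
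is stated for pointed structures so that it can be proved by induction.

\begin{thm}\label{thm:chain}
Let $\A$ be a finite $\ell$-pointed structure, and let $k \ge 0$ with
$k+\ell \ge 1$. There are finite $\ell$-pointed structures $\X$ and $\Y$ such
that $\A \to \X \equiv_k \Y$, and such that $\Y \to \B$ for every
$\ell$-pointed structure $\B \models \theta^k_\A$.
\end{thm}

\section{Wedges and Sums}\label{sec:operations}

\subsection{Wedges}

\begin{df}
Let $(\X_i,p_i)_{i \in I}$ be a nonempty family of $(\ell+1)$-pointed
structures. Its \emph{wedge} is the $\ell$-pointed substructure of
$\prod_{i \in I} \X_i$ induced on the $\ell$ constants together with all tuples
$u$ such that $u_i = p_i$ for at least one $i \in I$.
\end{df}

\begin{la}\label{la:wedge}
Let $\W$ be the wedge of $(\X_i,p_i)_{i \in I}$. Let $j \in I$, suppose that
$(\X_j,p_j) \equiv_k (\Y,q)$, and let $\W'$ be the wedge of the family in which
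$(\X_j,p_j)$ is replaced by $(\Y,q)$. Then for every $u \in W$ with
$u_j = p_j$, there is $u' \in W'$ such that
\[
  (\W,u) \equiv_k (\W',u').
\]
In particular, taking $u = (p_i)_{i \in I}$, we have $\W \equiv_0 \W'$.
\end{la}

\begin{proof}
Obtain $u'$ from $u$ by changing its $j$-th coordinate to $q$. Then
$u' \in W'$. Fix a winning strategy in the $k$-round game on $(\X_j,p_j)$ and
$(\Y,q)$. In the game on $(\W,u)$ and $(\W',u')$, Duplicator answers a tuple by
copying its coordinates $i \ne j$ and using the fixed strategy in coordinate
$j$.

These answers are legal. Indeed, whether a tuple belongs to a wedge is
determined by which of the $\ell+1$ constants of $(\X_i,p_i)$ its $i$-th
coordinate equals, for each $i$, with $(\Y,q)$ as the $j$-th factor in the case
of $\W'$. This information is the same for Spoiler's tuple and for
Duplicator's: trivially for $i \ne j$, and for $i=j$ because the fixed strategy
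is winning.

The $j$-th coordinates of the constants of $(\W,u)$ and $(\W',u')$ are the
constants of $(\X_j,p_j)$ and $(\Y,q)$, and their other coordinates agree. So
at the end of the game, the two lists satisfy the same atomic formulas in each
coordinate. An atomic formula holds in a wedge if and only if it holds in every
coordinate. Hence Duplicator wins.
\end{proof}

\subsection{Sums}

\begin{df}
Consider a nonempty family of $\ell$-pointed structures that are pairwise
$\equiv_0$-equivalent. Its \emph{sum}, written with $\oplus$, is obtained from
the disjoint union by identifying the $i$-th constants of all summands, for
each $i \le \ell$. Each relation of the sum is the union of the corresponding
relations of the summands.
\end{df}

Since the summands agree on the atomic formulas satisfied by their constants,
each of them is an induced substructure of the sum. Every non-constant element
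lies in exactly one summand, and every tuple in a relation lies within a single
summand. It follows that if each summand has a homomorphism to $\B$, then so
does the sum.

\begin{la}\label{la:sum}
Let $\cP$ and $\Q_j$ $(j \in J \ne \emptyset)$ be pairwise
$\equiv_0$-equivalent $\ell$-pointed structures. Suppose that for every
non-constant $u \in P$ there are $j \in J$ and $v \in Q_j$ with
$(\cP,u) \equiv_k (\Q_j,v)$. Let $\Y$ be the sum of $k+1$ copies of each
$\Q_j$. Then
\[
  \cP \oplus \Y \;\equiv_{k+1}\; \Y.
\]
\end{la}

\begin{proof}
During the $(k+1)$-round game, Duplicator builds a matching between summands on
the left and summands on the right, with a strategy for each matched pair. She
answers a constant by the corresponding constant. Any other move of Spoiler
lies in a unique summand, and there are three cases.
\begin{itemize}
\item If the summand is already matched, she follows the strategy for that
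  pair.
\item If it is an unmatched copy of $\Q_j$, on either side, she matches it with
  an unmatched copy of $\Q_j$ on the other side. Her strategy for this pair,
  starting with the present move, is to copy Spoiler.
\item If it is $\cP$, and $\cP$ is unmatched, let $u$ be Spoiler's move and
  choose $j$ and $v$ with $(\cP,u) \equiv_k (\Q_j,v)$. She matches $\cP$ with
  an unmatched copy of $\Q_j$ on the right and answers $v$. For the at most $k$
  remaining rounds, she uses on this pair a winning strategy for $(\cP,u)$ and
  $(\Q_j,v)$.
\end{itemize}
At most $k$ pairs are matched before any round, so the unmatched copies she
needs always exist.

At the end, the moves in each matched pair, together with the constants, form a
partial isomorphism. In particular, non-constants are answered by non-constants
of the matched summand. So atomic formulas are respected whenever their
non-constant arguments lie in a single summand. An atomic formula with
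non-constant arguments from two different summands is false on both sides.
Hence Duplicator wins.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
We use induction on $k$, for all $\ell$ and $\A$ at once.

For $k=0$, let $\X = \A$ and let $\Y$ be the substructure of $\A$ induced on
its constants. Then $\X \equiv_0 \Y$. If $\B \models \theta^0_\A$, then sending
constants to constants is a well-defined homomorphism $\Y \to \B$.

To pass from $k$ to $k+1$, apply the induction hypothesis to $(\A,a)$ for each
$a \in A$. This gives finite structures and homomorphisms
\[
  (\A,a) \xrightarrow{\ h_a\ } (\X_a,p_a) \;\equiv_k\; (\Y_a,q_a)
\]
such that $(\Y_a,q_a)$ maps to every model of $\theta^k_{(\A,a)}$. Let $\W$ be
the wedge of $(\X_a,p_a)_{a \in A}$. For each $a \in A$, let $\W_a$ be the
wedge of the same family with its $a$-th member replaced by $(\Y_a,q_a)$. By
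Lemma~\ref{la:wedge}, $\W_a \equiv_0 \W$ for all $a$, so we may define the
finite structures
\[
  \Y \;=\; \text{the sum of $k+1$ copies of each $\W_a$},
  \qquad
  \X \;=\; \W \oplus \Y.
\]
We check the three required properties.

\medskip\noindent
\emph{$\A \to \X$.} The map $e \mapsto (h_a(e))_{a \in A}$ is a homomorphism
from $\A$ to $\prod_{a \in A} \X_a$. The $e$-th coordinate of the image of $e$
is $h_e(e) = p_e$, so the image lies in $W$. Thus $\A \to \W \to \X$.

\medskip\noindent
\emph{$\X \equiv_{k+1} \Y$.} Every non-constant $u \in W$ has $u_a = p_a$ for
some $a \in A$. Lemma~\ref{la:wedge} then gives $u' \in W_a$ with
$(\W,u) \equiv_k (\W_a,u')$. So Lemma~\ref{la:sum} applies.

\medskip\noindent
\emph{$\Y \to \B$ whenever $\B \models \theta^{k+1}_\A$.} For each $a \in A$
there is $b \in B$ with $(\B,b) \models \theta^k_{(\A,a)}$, and therefore
$\Y_a \to \B$. Composing with the projection onto coordinate $a$ gives
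$\W_a \to \Y_a \to \B$. Every summand of $\Y$ thus maps to $\B$, and so does
$\Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A sentence of rank $0$ is equivalent to $\top$ or $\bot$, so assume $k \ge 1$.
Let $\Psi$ be the disjunction of the sentences $\theta^k_\A$ over all finite
models $\A$ of $\Phi$, keeping one disjunct from each logical equivalence
class. By (F1) the disjunction is finite, so $\Psi$ is an existential-positive
sentence of rank at most $k$.

Every finite model $\A$ of $\Phi$ satisfies $\theta^k_\A$, and hence $\Psi$.
Conversely, let $\B$ be a finite model of $\Psi$. Then $\B \models \theta^k_\A$
for some finite $\A \models \Phi$. Theorem~\ref{thm:chain} with $\ell = 0$
gives finite structures with $\A \to \X \equiv_k \Y \to \B$. Now
$\X \models \Phi$ by preservation, $\Y \models \Phi$ because $\Phi$ has rank
$k$, and $\B \models \Phi$ by preservation again.
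\end{proof}

\begin{rmk}
Taking $\ell > 0$ in the last proof gives the same result for formulas with
free variables. If infinite wedges and sums are allowed, and (F1) is used to
keep the conjunctions in $\theta^k_\A$ finite, the argument also proves the
equi-rank theorem of \cite{Ros08} over arbitrary structures.
\end{rmk}

\section{Comparison with Earlier Methods}\label{sec:comparison}

\subsection{Minimal Models}

The proofs in \cite{Ros16,Ros25} bound the tree-depth of the minimal models of
$\Phi$, and then translate that bound back into syntax. In \cite{Ros16}, the
bound comes from formula lower bounds for colored subgraph isomorphism. In
\cite{Ros25}, it comes from a cops-and-robber game and the generalized
Cai--F\"urer--Immerman construction. The proof above starts from an arbitrary
finite model and writes down the required disjunct directly.

This avoids a delicate point. The reduction in \cite[\S\S6.2, 7.1]{Ros16} uses
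the fact that every finite model receives a homomorphism from a finite model
that is minimal in the homomorphism order. This is stated there for all
homomorphism-closed classes, but it does not hold in that generality. Consider
the finite digraphs that contain a directed cycle. If $\mathcal D$ contains a
directed cycle of length $n$, then the directed cycle of length $2n$ maps to
$\mathcal D$, while $\mathcal D$ does not map to it. So this class has no
minimal member. For first-order definable classes the fact is true, as a
consequence of the main theorem of \cite{Ros08} or of Theorem~\ref{thm:main}.
Our proof does not need it.

The earlier methods do give information that ours does not. The argument of
\cite{Ros16} is also applied there to non-uniform $\ACzero$, and \cite{Ros25}
treats variable-width and alternation height along with quantifier-rank.

\subsection{Finite Co-Retracts}

A structure $\A'$ is a \emph{co-retract} of $\A$ if it contains a copy of $\A$
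as an induced substructure and has a homomorphism onto that copy which fixes it
pointwise. Write $\A \equiv^+_k \B$ if $\A$ and $\B$ satisfy the same
existential-positive sentences of rank at most $k$. The core of \cite{Ros08} is
a construction of finite co-retracts $\Gamma_k(\A)$ such that
$\A \equiv^+_{\beta(k)} \B$ implies $\Gamma_k(\A) \equiv_k \Gamma_k(\B)$, where
$\beta$ is non-elementary. As noted in \cite[\S8]{Ros16}, the circuit method
does not improve $\beta$ in this stronger statement. Theorem~\ref{thm:chain}
gives $\beta(k) = k$.

\begin{cor}\label{cor:coretract}
For every $k \ge 1$, one can assign to each finite structure $\A$ a finite
co-retract $\Gamma_k(\A)$ in such a way that $\A \equiv^+_k \B$ implies
$\Gamma_k(\A) \equiv_k \Gamma_k(\B)$.
\end{cor}

\begin{proof}
Fix an $\equiv^+_k$-class $K$ of finite structures. For $\A \in K$, let
$h_\A : \A \to \X_\A \equiv_k \Y_\A$ be given by Theorem~\ref{thm:chain}. Every
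member of $K$ satisfies $\theta^k_\A$, so $\A \times \Y_\A$ maps to every
member of $K$. By (F1), the structures $\A \times \Y_\A$ with $\A \in K$ fall
into finitely many $\equiv_k$-classes. Choose representatives
$\Q_1,\dots,\Q_m$ from among them, let $\Z$ be the sum of $k$ copies of each
$\Q_j$, and put
\[
  \Gamma_k(\A) \;=\; (\A \times \X_\A) \oplus \Z \qquad (\A \in K).
\]
The map $a \mapsto (a,h_\A(a))$ embeds $\A$ in $\Gamma_k(\A)$. The first
projection, together with any homomorphism $\Z \to \A$, is a left inverse of
this embedding. So $\Gamma_k(\A)$ is a co-retract of $\A$.

Playing coordinatewise shows that $\A \times \X_\A \equiv_k \A \times \Y_\A$,
and the latter is $\equiv_k$-equivalent to some $\Q_j$. By (F2), every element
$u$ of $\A \times \X_\A$ therefore has a partner $v \in Q_j$ with
$(\A \times \X_\A,u) \equiv_{k-1} (\Q_j,v)$. Lemma~\ref{la:sum}, with $k-1$ in
place of $k$, gives $\Gamma_k(\A) \equiv_k \Z$. Since $\Z$ depends only on $K$,
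the corollary follows.
\end{proof}

\end{document}
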